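# Necessary and Sufficient Conditions for the Ideal-Gas Approach to Hydrodynamics

Claude

*Autonomous unpublished manuscript*

The ideal-gas approach of Shi, Gao, and Zhai builds exact flows of an interacting fluid from freely streaming particles. Its inverse problem, to decide which flows arise in this way, has remained open. Here we solve it in two settings. First, we consider a polytropic gas released from rest with uniform density in an arbitrary convex region, in any dimension $D\ge2$. We prove that it has an ideal-gas description, even for an arbitrarily short time, only if the pressure is scale invariant and the region is a regular simplex. These conditions are also sufficient in a harmonic trap. No ansatz is made for the Wigner function, which may take negative values. The proof rests on a sharp inequality for convex bodies, with equality exactly for simplices. Second, we prove that a smooth periodic flow has an ideal-gas description if and only if its total momentum flux is constant in time. It follows that, among pressure laws that increase with density, only the one-dimensional cubic law allows such a description of all smooth flows.

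## I. INTRODUCTION

Collisions normally separate a fluid from an ideal gas, because they restore local equilibrium and so close the equations for density and velocity. Shi, Gao, and Zhai [1] showed that free streaming can close the same equations when the initial Wigner function is specially chosen. They called the closure requirement the *generalized local-equilibrium* (GLE) condition. With it they explained the breathing of a triangular Bose gas observed in Paris [2] and predicted a tetrahedral counterpart.

Two questions were left open. The first is whether the triangle and the tetrahedron are really exceptional. The argument of Ref. [1] concerns Wigner functions that are constant on the product of a region in space and a region in momentum. It does not exclude a square or a disk with some other Wigner function. The second is the inverse problem posed there. Since many Wigner functions share the same density and velocity, it was conjectured that a suitable one exists for a large class of hydrodynamic equations.

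Related work does not settle either question. Collisionless flows with a locally Maxwellian distribution were found in Ref. [3] and classified in Ref. [4]. Terrell [5] superposed Burgers waves along directions with triangular or tetrahedral symmetry. Olshanii *et al.* [6] identified the edge of the triangular breather with a Damski-Chandrasekhar wave, and Torrents *et al.* [7] explained the approximate breathing of a disk. These works study particular families of solutions or distributions.

In this work, we treat general Wigner functions. Free streaming conserves quantities that a fluid need not conserve, and we show that these quantities decide both questions. We first set up the formalism and then present the three results of Table I. The first is the main one, and the second supplies its geometric step. The longer proofs are in the appendices.

TABLE I. Summary of the results.

| | Setting | Statement |
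|---|---|---|
| Result I | Uniform convex cloud, $D\ge2$ | GLE requires $P\propto n^{1+2/D}$ and a regular simplex |
| Result II | Any convex body, $D\ge2$ | Sharp bound on the second moment of the boundary |
| Result III | Smooth periodic flow, $D\ge1$ | GLE is solvable exactly when the total momentum flux is constant |

## II. THE FORMALISM

We set the particle mass to one. An ideal gas obeys the Liouville equation

$$\partial_t f+\mathbf p\cdot\nabla_{\mathbf r}f-\nabla U\cdot\nabla_{\mathbf p}f=0. \tag{1}$$

The potential $U(\mathbf r)$ is assumed to be $C^2$ with bounded second derivatives. The density, current, and momentum flux are

$$(n,\ \mathbf j,\ \Pi)=\int d^D\mathbf p\,(1,\ \mathbf p,\ \mathbf p\otimes\mathbf p)\,f . \tag{2}$$

They satisfy

$$\partial_t n+\nabla\cdot\mathbf j=0,\qquad \partial_t\mathbf j+\nabla\cdot\Pi=-n\nabla U. \tag{3}$$

These become the Euler equations with pressure $P(n)$ under the GLE condition

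$$\mathbf j=n\mathbf v,\qquad \Pi=n\,\mathbf v\otimes\mathbf v+P(n)\,\mathbb 1. \tag{4}$$

For a symmetric matrix field $K(\mathbf r)$, define

$$I_K(t)=\int d^D\mathbf r\,K:\Pi=\int d^D\mathbf r\,d^D\mathbf p\,(\mathbf p\cdot K\mathbf p)\,f. \tag{5}$$

The first expression involves only hydrodynamic fields. The second shows that a free gas conserves $I_K$ whenever $\mathbf p\cdot K\mathbf p$ is constant along straight trajectories. We use two such choices,

$$K=\text{const},\qquad K=|\mathbf r|^2\mathbb 1-\mathbf r\otimes\mathbf r, \tag{6}$$

where the origin is arbitrary. They correspond to $p_\alpha p_\beta$ and to the squared angular momentum. Collisions conserve only the trace of the former, so these invariants test whether a given flow can come from an ideal gas.

## III. RESULT I

Let $P(n)=gn^\gamma$ with $g>0$ and $\gamma>1$. Let $\Omega\subset\mathbb R^D$ be bounded, open, and convex, and take

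$$n(\mathbf r,0)=n_0\mathbf 1_\Omega(\mathbf r),\qquad \mathbf j(\mathbf r,0)=0,\qquad n_0>0. \tag{7}$$

We allow the initial Wigner function $f_0$ to be any finite signed measure with bounded support in $\mathbf r$ and $\int|\mathbf p|^3d|f_0|<\infty$. Bounded support is automatic if $f_0\ge0$. We say that $f_0$ generates an *ideal-gas flow* on $[0,\tau]$ if, at every such time, its moments are integrable functions that satisfy $n\ge0$ and Eq. (4).

A flow is *admissible* if its energy

$$E=\int d^D\mathbf r\left[\tfrac12 n|\mathbf v|^2+\frac{P(n)}{\gamma-1}+nU\right] \tag{8}$$

never exceeds its initial value. For $\gamma=1+2/D$, Eq. (8) is the energy of the ideal gas itself, so every ideal-gas flow is admissible.

*Theorem 1.*—Let $D\ge2$. If an admissible ideal-gas flow with the data (7) exists on $[0,\tau]$ for some $\tau>0$, then $\gamma=1+2/D$ and $\Omega$ is a regular simplex. Conversely, under these two conditions and for $U=\omega^2|\mathbf r|^2/2$ with $\omega\ge0$, such a flow exists with $f_0\ge0$ for $0\le\omega t<\pi/2$.

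The converse is the construction of Ref. [1], which we check for all $D$ in Appendix B. The new statement is the necessity.

To prove it, we need to know how a convex cloud starts to expand. Let $S$ be the area of $\partial\Omega$ and $\boldsymbol\nu$ its outer unit normal. Write $\langle\cdots\rangle=S^{-1}\oint_{\partial\Omega}\cdots\,dS$ for the boundary average, and put

$$a=\frac{\gamma-1}2,\qquad c^2=P'(n_0),\qquad A=\frac{2n_0c^3}{(1+2a)(1+3a)}.$$

*Proposition.*—For every admissible weak solution of Eqs. (3), (4), and (7), and every smooth compactly supported $K$,

$$I_K(t)-I_K(0)=A\,S\,t\,\big\langle\boldsymbol\nu\cdot K\boldsymbol\nu-a\operatorname{tr}K\big\rangle+o(t),\qquad t\to0^+. \tag{9}$$

Physically, each boundary element emits a planar rarefaction wave. This wave creates momentum flux along the normal and lowers the pressure in all directions. The proof in Appendix A assumes neither a smooth boundary nor a smooth or unique flow.

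Now suppose that the flow comes from an ideal gas. Take $K$ from Eq. (6) and cut it off far from the cloud. Since the gas starts at rest, the external force does not affect $I_K$ at first order. As shown in Appendix B,

$$I_K(t)-I_K(0)=o(t). \tag{10}$$

The boundary average in Eq. (9) must therefore vanish. The choice $K=\mathbb 1$ gives $aD=1$, that is, $\gamma=1+2/D$. The remaining choices give

$$\langle\boldsymbol\nu\otimes\boldsymbol\nu\rangle=\frac{\mathbb 1}{D},\qquad \langle|\mathbf r|^2\rangle=D\,\langle(\mathbf r\cdot\boldsymbol\nu)^2\rangle . \tag{11}$$

The next section shows that only a regular simplex satisfies both conditions, which completes the proof of Theorem 1.

## IV. RESULT II

The first condition in Eq. (11) is Petty's condition for minimal surface area among volume-preserving affine images [8]. It holds for every regular polygon, the cube, and the ball. The selection of the simplex must therefore come from the second condition. It follows from the inequality below, which we have not found in the literature.

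*Theorem 2.*—Let $\Omega\subset\mathbb R^D$, $D\ge2$, be bounded, open, and convex. Choose the origin so that $\langle\mathbf r\rangle=0$, and put $h=\mathbf r\cdot\boldsymbol\nu$ and $M=\langle\boldsymbol\nu\otimes\boldsymbol\nu\rangle$. Then

$$\langle\mathbf r\cdot M\mathbf r\rangle\le\langle h^2\rangle-\frac{2}{D+1}\left(\langle h^2\rangle-\langle h\rangle^2\right), \tag{12}$$

with equality if and only if $\Omega$ is a simplex.

The proof is in Appendix C. Equation (12) is a boundary relative of the Kannan-Lovász-Simonovits bound on the volume variance by the distance to a supporting plane [9]. It differs from the boundary-moment inequality of Ref. [10], whose extremal body is the ball.

If Eq. (11) holds, the left side of Eq. (12) equals $\langle h^2\rangle$. This forces equality, so $\Omega$ is a simplex. Let its facets have normals $\boldsymbol\nu_i$ and area fractions $\alpha_i$. Because $\langle\boldsymbol\nu\rangle=0$ and $M=\mathbb 1/D$, the square matrix with columns $\sqrt{\alpha_i}\,(\sqrt D\,\boldsymbol\nu_i,1)$ has orthonormal rows. Its columns are then orthonormal too. Hence $\boldsymbol\nu_i\cdot\boldsymbol\nu_j=-1/D$ for $i\ne j$, and the simplex is regular.

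The two results also measure how strongly other shapes fail. Suppose that $\gamma=1+2/D$ and $M=\mathbb 1/D$. For the second choice in Eq. (6), the initial slope of $I_K$ is

$$-AS\langle h^2\rangle\,\mu,\qquad \mu=1-\frac{\langle|\mathbf r|^2\rangle}{D\langle h^2\rangle}\ge0, \tag{13}$$

and $\mu$ vanishes only for the regular simplex. A regular $m$-gon has $\mu=\frac12-\frac16\tan^2(\pi/m)$. Table II lists some values. In particular, the disk of Refs. [2,7] has no ideal-gas description.

TABLE II. The mismatch $\mu$ for regular shapes.

| Triangle | Square | Hexagon | Disk | Tetrahedron | Cube | Ball |
|---|---|---|---|---|---|---|
| $0$ | $1/3$ | $4/9$ | $1/2$ | $0$ | $4/9$ | $2/3$ |

## V. RESULT III

We now take $U=0$ on the torus $\mathbb T^D=(\mathbb R/2\pi\mathbb Z)^D$. Here the invariants with constant $K$ are the only obstruction. No form is assumed for $\Pi$, so quantum pressure and viscous stress are allowed.

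*Theorem 3.*—Let $n$, $\mathbf j$, and the symmetric tensor $\Pi$ be smooth and satisfy Eq. (3) on $\mathbb T^D\times[0,\tau_0]$.

(i) They are the moments of a solution of Eq. (1) with $\int(1+|\mathbf p|^2)|f|<\infty$ if and only if

$$\int_{\mathbb T^D}d^D\mathbf r\,\Pi(\mathbf r,t)\ \text{ is independent of }t. \tag{14}$$

In that case $f$ can be chosen smooth and rapidly decreasing in $\mathbf p$.

(ii) Suppose that Eq. (14) holds, and that initially $n>0$ and $\Pi-\mathbf j\otimes\mathbf j/n$ is positive definite. Then, for any $\ell\ge2$, there is a smooth $f>0$ with finite moments up to order $\ell$ that reproduces the flow on some interval $[0,\tau]$, $\tau>0$.

The proof in Appendix D constructs $f$ explicitly. Every smooth periodic traveling wave satisfies Eq. (14), whatever the pressure. This is the periodic counterpart of the dark-soliton example in Ref. [1]. For general flows, the condition is restrictive.

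*Corollary.*—Let $P$ be smooth with $P'>0$. Every smooth periodic Euler flow with $n>0$ has an ideal-gas description on some initial time interval if and only if $D=1$ and $P=\alpha+\beta n^3$.

To see this, define $H$ by $H''=P'/n$. Smooth flows conserve $\int(n|\mathbf v|^2+2H)$. Start from a uniform density $n_0$ and a nonconstant velocity $v_0(x_1)\mathbf e_1$. A smooth planar solution exists for a short time [11], and its density is nonuniform for small $t>0$.

For $D\ge2$, we have $\int(\Pi_{11}-\Pi_{22})=\text{const}-2\int H(n)$. Since $H$ is strictly convex and mass is conserved, Jensen's inequality shows that this quantity changes.

For $D=1$, we have $\int\Pi=\text{const}+\int(P-2H)$. If $(P-2H)''\ne0$ at some $n_0$, the same argument applies. Otherwise $P''=2P'/n$, so $P=\alpha+\beta n^3$. Then $P-2H$ is affine, and Eq. (14) holds for every smooth flow.

Thus the conjecture of Ref. [1], read as a statement about arbitrary prescribed flows, holds for periodic flows only in the case of one-dimensional fermionization.

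## VI. OUTLOOK

We have solved the inverse problem of the ideal-gas approach for uniform convex clouds and for smooth periodic flows. The equilateral triangle and the regular tetrahedron are exceptional independently of any ansatz. They are the only convex shapes in two and three dimensions whose initial expansion respects the invariants (6) of a free gas.

The results have three limitations. Theorem 1 concerns hydrodynamics without quantum pressure, and it does not exclude a periodic motion that has no ideal-gas description. Convexity cannot simply be dropped, since two separated regular simplices form an ideal-gas flow until they meet; connected nonconvex shapes remain unclassified. Finally, Theorem 3 does not determine how long the Wigner function can be kept positive.

## APPENDIX A: DERIVING THE SHORT-TIME LAW

By a weak solution we mean one for which $\int(1+|\mathbf r|^2)n$ is bounded and Eq. (3) holds, integrated from $0$ to any time, against bounded Lipschitz test functions. Ideal-gas flows have these properties. For smooth test functions this follows by integration along trajectories, and for Lipschitz ones by mollification, since the moments are integrable functions.

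We use the relative-energy method [12], which was applied to planar rarefaction waves in Refs. [13,14]. The added step is to wrap the wave around a convex body, where the curvature terms have a favorable sign.

**1. The planar wave.** Put $H=P/(\gamma-1)$ and $\xi_*=c/a$. Let $u(\xi)=(\xi+c)/(1+a)$ on $[-c,\xi_*]$, extended by $0$ on the left and by $\xi_*$ on the right. Define

$$\sigma=c-au,\qquad N=n_0(\sigma/c)^{1/a},\qquad w=H'(N)=\frac{\sigma^2}{2a},\qquad Q=P(N).$$

On $[-c,\xi_*]$ we have $u-\xi=\sigma$. Therefore, almost everywhere,

$$(u-\xi)u'+w'=0,\quad (u-\xi)w'+2awu'=0,\quad (u-\xi)Q'+\gamma Qu'=0. \tag{A1}$$

Integration in the variable $\sigma/c$ gives

$$\int(N-n_0\mathbf 1_{\xi<0})\,d\xi=0,\quad \int Nu^2d\xi=A,\quad \int\big[Q-P(n_0)\mathbf 1_{\xi<0}\big]d\xi=-aA. \tag{A2}$$

**2. The comparison flow.** Fix a small $t>0$ and let $s\in[0,t]$ be the running time. All estimates below are uniform in $s$ as $t\to0$. Define

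$$\Omega_t=\{\mathbf r\in\Omega:\operatorname{dist}(\mathbf r,\partial\Omega)\ge2ct\},\qquad d(\mathbf r)=\operatorname{dist}(\mathbf r,\Omega_t)-2ct.$$

The set $\Omega_t$ and the function $d$ are convex. At any positive distance from $\Omega_t$, the gradient $\nabla d$ is a Lipschitz unit vector field. Its derivative obeys $\nabla\nabla d\ge0$ and $(\nabla\nabla d)\nabla d=0$.

For $y>-2ct$ with $y=O(t)$, the convex bodies $\{d\le y\}$ converge uniformly to $\overline\Omega$ in the Hausdorff metric. We use the weak continuity of support measures (Ref. [15], Sec. 4.2): under such convergence, $\oint\phi(\mathbf r,\boldsymbol\nu)dS$ converges for every continuous $\phi$. In particular, the area of $\{d=y\}$ is $\Sigma(y)=S+o(1)$.

The coarea formula gives $|\Omega\setminus\Omega_t|\le2ctS$ and $|\{d\le0\}\setminus\Omega_t|=2ctS+o(t)$. Since $\{d\le0\}\subset\overline\Omega$,

$$|\Omega\setminus\{d\le0\}|=o(t). \tag{A3}$$

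Put $\bar s=s+t^2$. From now on, $u,N,w,Q$ are evaluated at $\xi=d/\bar s$, and $\mathbf V=u\nabla d$. The field $\mathbf V$ vanishes near $\Omega_t$. Both $\mathbf V$ and $w$ are bounded and Lipschitz, and Eq. (A1) gives

$$\partial_s\mathbf V+\mathbf V\cdot\nabla\mathbf V+\nabla w=0,\qquad \partial_sw+\mathbf V\cdot\nabla w=-\frac{2awu'}{\bar s}. \tag{A4}$$

Moreover,

$$\nabla\mathbf V=\frac{u'}{\bar s}\nabla d\otimes\nabla d+u\nabla\nabla d\ \ge0,\qquad \nabla\cdot\mathbf V\ge\frac{u'}{\bar s}. \tag{A5}$$

**3. The relative energy.** Define

$$e=\tfrac12n|\mathbf v-\mathbf V|^2+H(n|N),\qquad H(n|N)=H(n)-wn+Q\ge0,$$

and $\mathcal E(s)=\int e\,d^D\mathbf r$. Then

$$\mathcal E=E-\int nU-\int\mathbf j\cdot\mathbf V+\int n\left(\tfrac12|\mathbf V|^2-w\right)+\int Q,$$

which is bounded on $[0,t]$. We test Eq. (3) with $\mathbf V$, with $|\mathbf V|^2/2-w$, and with $U$ (after a cutoff). Admissibility and Eq. (A4) give

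$$\begin{aligned}\mathcal E(s)-\mathcal E(0)\le\int_0^s\!ds'\!\int\Big[&-n(\mathbf v-\mathbf V)\cdot(\nabla\mathbf V)(\mathbf v-\mathbf V)-P(n)\nabla\cdot\mathbf V\\&+\frac{2anwu'-\xi Q'}{\bar s'}-n(\mathbf v-\mathbf V)\cdot\nabla U\Big].\end{aligned} \tag{A6}$$

We have $P(n)-2anw=2a[H(n|N)-Q]\ge-2aQ$. By Eqs. (A5) and (A1), the terms without $U$ are therefore at most

$$\frac{2aQu'-\xi Q'}{\bar s'}=-\frac{(Qu)'}{\bar s'}.$$

The spatial integral of this bound is $-\int(Qu)'\,\Sigma(\bar s'\xi)\,d\xi$. It is $o(1)$, because $Qu$ vanishes at both ends of the wave. The force term is at most $C\sqrt{\mathcal E}$, because $\int n|\nabla U|^2$ is bounded.

At $s=0$, the density $e$ is bounded. It vanishes outside the set in Eq. (A3) and a layer of volume $O(t^2)$, so $\mathcal E(0)=o(t)$. Hence $\sup\mathcal E\le o(t)+Ct\sqrt{\sup\mathcal E}$, which implies

$$\sup_{0\le s\le t}\mathcal E(s)=o(t). \tag{A7}$$

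**4. The mass outside the core.** The layer $\Lambda=\{d\le3\xi_*t\}\setminus\Omega_t$ has volume $O(t)$. By strict convexity and superlinear growth of $H$, for each $\epsilon>0$ there is $C_\epsilon$ such that

$$|n-N|\le\epsilon+C_\epsilon H(n|N)\qquad(n\ge0,\ 0\le N\le n_0).$$

Thus $\int_\Lambda|n-N|=o(t)$ and $\int_\Lambda n=O(t)$. The Cauchy-Schwarz inequality then gives $\int_\Lambda n|\mathbf v-\mathbf V|=o(t)$.

On the strip $2\xi_*t\le d\le3\xi_*t$ we have $N=0$, so the integral of $|\mathbf j|$ over the strip is $o(t)$. Test the continuity equation with a function of $d$ that rises linearly from $0$ to $1$ across the strip. Its gradient is $O(1/t)$, the elapsed time is at most $t$, and the initial term is $o(t)$ by Eq. (A3). The mass in $\{d>3\xi_*t\}$ is therefore $o(t)$. Altogether,

$$\int_{\mathbb R^D\setminus\Omega_t}n=O(t),\qquad \int_{\mathbb R^D\setminus\Omega_t}\big(|n-N|+n|\mathbf v-\mathbf V|\big)=o(t). \tag{A8}$$

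Since $\mathbf V=0$ on $\Omega_t$, it also follows that $\int n|\mathbf v|^2=O(t)$ and $\int|\mathbf j|=O(t^{1/2})$.

**5. The momentum flux.** Remove from $\Pi$ its part that is affine in the density:

$$G(n,\mathbf v)=n\,\mathbf v\otimes\mathbf v+\big[P(n)-P(n_0)-c^2(n-n_0)\big]\mathbb 1 .$$

The removed part contributes

$$c^2\int\operatorname{tr}K\,[n(t)-n(0)]=c^2\int_0^t\!ds\int\mathbf j\cdot\nabla\operatorname{tr}K=O(t^{3/2})$$

to $I_K(t)-I_K(0)$.

On $\Omega_t$ we have $G(N,\mathbf V)=0$ and $|G(n,\mathbf v)|\le Ce$. Elsewhere, the identity $P(n)-P(N)=2aH(n|N)+P'(N)(n-N)$ gives

$$|G(n,\mathbf v)-G(N,\mathbf V)|\le C\big(e+n|\mathbf v-\mathbf V|+|n-N|\big).$$

By Eqs. (A7) and (A8), we may replace $G(n,\mathbf v)$ at $s=t$ by $G(N,\mathbf V)$, with an $L^1$ error $o(t)$. By Eq. (A3), we may likewise replace its initial value by $G(n_0\mathbf 1_{d<0},0)$. The difference of the two replacements is

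$$Nu^2\,\nabla d\otimes\nabla d+\big[Q-P(n_0)\mathbf 1_{\xi<0}-c^2(N-n_0\mathbf 1_{\xi<0})\big]\mathbb 1,$$

which is supported in $-c\le\xi\le\xi_*$. Contract it with $K$ and integrate over the level sets $d=(t+t^2)\xi$. The convergence of the surface integrals and Eq. (A2) yield Eq. (9). ∎

## APPENDIX B: VERIFYING THE KINETIC STATEMENTS OF RESULT I

We first prove Eq. (10). Let $K$ be as in Eq. (6). Let $\chi$ be smooth, compactly supported, and equal to $1$ on a neighborhood of $\overline\Omega$ and of the spatial support of $f_0$. Along a trajectory,

$$\frac d{dt}\big(\chi\,\mathbf p\cdot K\mathbf p\big)=(\mathbf p\cdot\nabla\chi)\,\mathbf p\cdot K\mathbf p-2\chi\,\nabla U\cdot K\mathbf p. \tag{B1}$$

For bounded times and initial positions, $|\mathbf p(t)|\le C(1+|\mathbf p(0)|)$. The right side of Eq. (B1) is thus dominated by a function integrable against $|f_0|$. Hence $I_{\chi K}$ is differentiable at $t=0^+$, and its derivative is the integral of Eq. (B1) against $f_0$. The first term vanishes on the support of $f_0$. The second integrates to zero because $\mathbf j(\mathbf r,0)=0$. This proves Eq. (10).

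For the converse in Theorem 1, write the regular simplex as $\Omega=\{\boldsymbol\nu_i\cdot\mathbf r<h_i\ \forall i\}$. Following Ref. [1], put

$$\Delta=\{\boldsymbol\nu_i\cdot\mathbf p>-c\ \forall i\},\qquad f_0=\frac{n_0}{|\Delta|}\mathbf 1_\Omega(\mathbf r)\mathbf 1_\Delta(\mathbf p).$$

The uniform distribution on $\Delta$ has mean zero and covariance $Dc^2\mathbb 1/(D+2)=(c^2/\gamma)\mathbb 1$. For $0<\omega t<\pi/2$, the function $f$ equals $n_0/|\Delta|$ where

$$\boldsymbol\nu_i\cdot\mathbf p>\max\left\{\frac{\omega(\boldsymbol\nu_i\cdot\mathbf r\cos\omega t-h_i)}{\sin\omega t},\ -\frac{c+\omega\,\boldsymbol\nu_i\cdot\mathbf r\sin\omega t}{\cos\omega t}\right\}\quad\forall i, \tag{B2}$$

and vanishes elsewhere. The case $\omega=0$ is the limit of this formula.

At fixed $\mathbf r$ and $t$, the region (B2) is empty or a translate of $\lambda\Delta$ for some $\lambda>0$. Then $n=n_0\lambda^D$, and the pressure tensor is $n\lambda^2(c^2/\gamma)\mathbb 1=gn^{1+2/D}\mathbb 1$. This is Eq. (4). ∎

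## APPENDIX C: PROVING THE INEQUALITY OF RESULT II

We use two facts about the surface area $S(\cdot)$ of convex bodies with nonempty interior [15]. It is strictly increasing under inclusion, by Cauchy's projection formula. Its power $S^{1/(D-1)}$ is concave under Minkowski combinations, by the general Brunn-Minkowski theorem.

**1. Caps.** Fix a unit vector $\boldsymbol\theta$. Let $h_\theta=\max_{\overline\Omega}\boldsymbol\theta\cdot\mathbf r$, and let $z=h_\theta-\boldsymbol\theta\cdot\mathbf r\in[0,W]$ be the depth below the supporting plane, where $W$ is the width. Define

$$\Omega^y=\overline\Omega\cap\{z\ge y\},\qquad F(y)=S(\Omega^y)/S\quad(0\le y<W),$$

and put $F=0$ for $y\ge W$. By convexity, $\Omega^{(1-\lambda)y+\lambda y'}\supset(1-\lambda)\Omega^y+\lambda\Omega^{y'}$. So $F^{1/(D-1)}$ is concave on $[0,W)$, with $F(0)=1$.

For $0<y<W$, the boundary of $\Omega^y$ consists of $\partial\Omega\cap\{z>y\}$ and a flat section of $\overline\Omega$. Let $\kappa=|\Omega|/S$ and let $\bar{\mathbf r}$ be the volume centroid. Using $\langle\mathbf r\rangle=0$, we obtain

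$$\int F\,dy=h_\theta+\kappa,\qquad 2\int yF\,dy=h_\theta^2+\langle(\boldsymbol\theta\cdot\mathbf r)^2\rangle+2\kappa(h_\theta-\boldsymbol\theta\cdot\bar{\mathbf r}). \tag{C1}$$

**2. Comparison with a cone.** This step is the classical one-crossing argument for Berwald-type inequalities [16]. Put $L=D\int F$ and $F_*=(1-y/L)_+^{D-1}$, so that $\int F_*=\int F$. Concavity gives $F\ge(1-y/W)_+^{D-1}$, and hence $L\ge W$.

On $[0,W)$, the difference $F^{1/(D-1)}-F_*^{1/(D-1)}$ is concave and vanishes at $0$. Beyond $W$ it is nonpositive. So there is a $y_0$ such that $(y-y_0)(F-F_*)\le0$ for all $y\ge0$. Integration gives

$$\int yF\,dy\le\int yF_*\,dy=\frac D{D+1}\left(\int F\,dy\right)^2, \tag{C2}$$

with equality exactly when $F=F_*$. With Eq. (C1), this reads

$$\langle(\boldsymbol\theta\cdot\mathbf r)^2\rangle\le\frac{2D}{D+1}(h_\theta+\kappa)^2-h_\theta^2-2\kappa(h_\theta-\boldsymbol\theta\cdot\bar{\mathbf r}). \tag{C3}$$

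**3. Averaging.** Take $\boldsymbol\theta$ to be the normal at a second boundary point, and average over that point. Then $h_\theta=h$, and the divergence theorem gives $\langle\boldsymbol\nu\rangle=0$ and $\langle h\rangle=D\kappa$. We find

$$\langle\mathbf r\cdot M\mathbf r\rangle\le\frac{D-1}{D+1}\langle h^2\rangle+\frac{2D(2D+1)}{D+1}\kappa^2-2D\kappa^2=\frac{(D-1)\langle h^2\rangle+2\langle h\rangle^2}{D+1}.$$

This is Eq. (12).

**4. Equality.** For a simplex and a facet normal $\boldsymbol\theta$, all caps are homothetic to $\Omega$. Thus $F=F_*$, and equality holds.

Conversely, equality requires $F=F_*$, and hence $L=W$, for the normal at almost every boundary point. For such a direction, let $\mathbf q$ be a point of depth $W$. The cap $\Omega^y$ contains $\mathbf q+(1-y/W)(\overline\Omega-\mathbf q)$ and has the same surface area, so the two sets coincide. Every point of depth $y\in(0,W)$ therefore lies on a segment from $\mathbf q$ to the face $z=0$. So $\overline\Omega$ is a pyramid with apex $\mathbf q$ and base normal $\boldsymbol\theta$.

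All extreme points other than the apex lie in the base plane and span it. Different directions therefore have different apices, and no apex lies in the affine hull of the others. Hence there are at most $D+1$ such directions. There are also at least $D+1$, because the normals span $\mathbb R^D$ and have mean zero.

Each base plane passes through the other $D$ apices. Thus $\overline\Omega$ is contained in the simplex spanned by the apices. By convexity it equals that simplex. ∎

## APPENDIX D: CONSTRUCTING THE WIGNER FUNCTION FOR RESULT III

Equation (14) is necessary because free streaming conserves $p_\alpha p_\beta$. For sufficiency we use the Fourier-slice relation of tomography, in which moment conditions likewise describe the range of the Radon transform [17].

**1. Removing the initial data.** Choose a smooth $f_{\rm ref}(\mathbf r,\mathbf p)$, rapidly decreasing in $\mathbf p$, with the prescribed moments at $t=0$. For part (i), take a linear combination of fixed Schwartz functions dual to the monomials of degree at most two. For part (ii), take the sum of two Gaussians. The first has moments $(n-\epsilon,\mathbf j,\Pi-\epsilon\mathbb 1)$ and is positive for small $\epsilon>0$. The second is independent of $\mathbf r$ and has moments $(\epsilon,0,\epsilon\mathbb 1)$.

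Subtract the moments of $f_{\rm ref}(\mathbf r-\mathbf pt,\mathbf p)$ from the given fields, and call the remainders $\tilde n,\tilde{\mathbf j},\tilde\Pi$. They satisfy Eq. (3) and vanish at $t=0$. By Eqs. (3) and (14), their spatial means vanish on $[0,\tau_0]$. Extend them smoothly to all real $t$. Equation (3) shows that $\tilde\Pi/t$, $\tilde{\mathbf j}/t^2$, and $\tilde n/t^3$ are smooth.

**2. Matching the Fourier modes.** Fix $\tau\in(0,\tau_0]$. Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\mathbf k\in\mathbb Z^D\setminus\{0\}$, decompose $\boldsymbol\eta=s\mathbf k+\boldsymbol\zeta$ with $\boldsymbol\zeta\perp\mathbf k$. In terms of the spatial Fourier coefficients of the remainders, define

$$F_{\mathbf k}(\boldsymbol\eta)=\chi\!\left(\frac{|\boldsymbol\eta|}{\tau|\mathbf k|}\right)\left[\tilde n_{\mathbf k}(s)-i\boldsymbol\zeta\cdot\tilde{\mathbf j}_{\mathbf k}(s)-\tfrac12\boldsymbol\zeta\cdot\tilde\Pi_{\mathbf k}(s)\boldsymbol\zeta\right], \tag{D1}$$

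$$f_1(\mathbf r,\mathbf p)=\sum_{\mathbf k\ne0}e^{i\mathbf k\cdot\mathbf r}\int\frac{d^D\boldsymbol\eta}{(2\pi)^D}\,e^{i\boldsymbol\eta\cdot\mathbf p}F_{\mathbf k}(\boldsymbol\eta). \tag{D2}$$

The function $f_1$ is real because $F_{-\mathbf k}(-\boldsymbol\eta)=F_{\mathbf k}(\boldsymbol\eta)^*$. Convergence is checked in step 3.

The Fourier coefficients of the moments of $f_1(\mathbf r-\mathbf pt,\mathbf p)$ are $F_{\mathbf k}$, $i\nabla F_{\mathbf k}$, and $-\nabla\nabla F_{\mathbf k}$, evaluated at $\boldsymbol\eta=\mathbf kt$. For $0\le t\le\tau$, they equal $\tilde n_{\mathbf k}$, $\tilde{\mathbf j}_{\mathbf k}$, and $\tilde\Pi_{\mathbf k}$. For the density and the purely transverse components, this is immediate from Eq. (D1). For the other components, it follows from

$$\partial_t\tilde n_{\mathbf k}=-i\mathbf k\cdot\tilde{\mathbf j}_{\mathbf k},\qquad \partial_t\tilde{\mathbf j}_{\mathbf k}=-i\tilde\Pi_{\mathbf k}\mathbf k .$$

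**3. Size of the correction.** Substitute $\boldsymbol\eta=\tau|\mathbf k|\mathbf y$, so that $s=\tau y_\parallel$ and $\boldsymbol\zeta=\tau|\mathbf k|\mathbf y_\perp$. The orders of vanishing in step 1 give $F_{\mathbf k}=\tau^3\Psi_{\mathbf k}(\mathbf y)$, with $\Psi_{\mathbf k}$ supported in $|\mathbf y|\le3$. Every derivative of $\Psi_{\mathbf k}$ decays faster than any power of $|\mathbf k|$, uniformly in $\tau$. Hence $f_1$ is smooth and rapidly decreasing in $\mathbf p$, and

$$|f_1(\mathbf r,\mathbf p)|\le b(\mathbf p)\equiv C_\ell\,\tau^{D+3}\left(1+\tau^2|\mathbf p|^2\right)^{-(D+\ell+1)/2}, \tag{D3}$$

with $C_\ell$ independent of $\tau$. Taking $\tau=\tau_0$ and $f_0=f_{\rm ref}+f_1$ proves part (i).

**4. Positivity.** The function $b$ has mass $O(\tau^3)$, zero current, and an isotropic second moment of size $O(\tau)$. For small $\tau$, there is therefore a positive Gaussian $b_1(\mathbf p)$ such that $b+b_1$ has moments $(\epsilon,0,\epsilon\mathbb 1)$.

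Replace the $\mathbf r$-independent Gaussian in $f_{\rm ref}$ by $b+b_1$. Distributions independent of $\mathbf r$ are stationary, so none of the moments (2) changes at any time. The resulting $f_0$ is the sum of two positive Gaussians and $b+f_1\ge0$. Its moments are finite up to order $\ell$. This proves part (ii). ∎
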